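# Large-data theory for the Westervelt equation with nonlinear absorbing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonett and Wilke proved well-posedness and convergence to equilibrium for the Westervelt equation with absorbing boundary conditions of order zero, for data close to an equilibrium in $W^2_p\times W^{2-2/p}_p$. We treat data of arbitrary size. A solution can cease to exist only by degeneration of the equation. In dimensions $d\le6$, every global solution converges to a constant that is given explicitly by the data. We also prove global existence for data of large amplitude with arbitrarily large derivatives, under smallness in weak norms and a threshold condition whose constant is optimal for $d\ge2$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain with $C^2$ boundary $\Gamma$, and let $c,\beta,\gamma>0$. Put $a(u)=c^{-2}-2\gamma u$ and $u_*=1/(2\gamma c^2)$. We study

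$$
\begin{aligned}
c^{-2}u_{tt}-\Delta u-\beta\Delta u_t&=\gamma(u^2)_{tt}&&\text{in }\Omega,\\
\partial_\nu(u+\beta u_t)+u_t\sqrt{a(u)}&=0&&\text{on }\Gamma,\\
(u,u_t)|_{t=0}&=(u_0,u_1).
\end{aligned}\tag{1.1}
$$

The equation degenerates at $u=u_*$. Throughout, $\max\{1,d/2\}<p<\infty$, $p\ne3$, and

$$X=W^2_p(\Omega)\times W^{2-2/p}_p(\Omega),\qquad \mathbb E(J)=W^2_p(J;L_p(\Omega))\cap W^1_p(J;W^2_p(\Omega)).$$

Data $(u_0,u_1)\in X$ are *admissible* if $\max u_0<u_*$ and, when $p>3$, they satisfy the boundary condition. A *solution on $[0,T)$* belongs to $\mathbb E(0,T')$ for all $T'<T$ and satisfies $u<u_*$ on $[0,T)\times\overline\Omega$.

### Previous results

The boundary condition is due to Kaltenbacher and Shevchenko, who proved small-data well-posedness for $d\le2$ [KS1]; see also [KS2].

The strongest result I know for (1.1) is that of Simonett and Wilke [SW, Theorems 1.1 and 5.1]. For $p>d+1$, $p\ne3$, admissible data sufficiently close **in $X$** to an equilibrium give a global solution, which converges exponentially to some equilibrium. They remark that $p>\max\{d/2,1+d/4\}$ suffices for well-posedness.

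For Dirichlet or Neumann conditions, global existence under smallness of second-order norms is proved in [KL, MW1, MW2, W]. The range $p>\max\{1,d/2\}$ appears in [MW2].

Boudjeriou and Winkler [BW] recently treated a class of Dirichlet problems that includes the Westervelt equation. They reduced the smallness requirement to $W^1_r\times W^1_s$, for suitable $r\ge s>2d$. Their continuation criterion leaves two possibilities: degeneration, or blow-up of $\|u_t\|_{W^1_s}$.

Finally, [WZ] announces a companion paper on well-posedness for the velocity-potential formulation with a different absorbing condition. I have not seen that companion paper.

### New results

**Theorem 1 (degeneration is the only singularity).** All admissible data have a unique maximal solution, defined on an interval $[0,T^*)$. For $T<T^*$, nearby admissible data have lifespan greater than $T$, and the solution in $\mathbb E(0,T)$ is a locally Lipschitz function of the data. If $T^*<\infty$, then $u$ is bounded and

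$$\lim_{t\uparrow T^*}\ \max_{\overline\Omega}u(t)=u_*.$$

Define

$$Q=\frac1{|\Gamma|}\Big(\int_\Gamma a(u_0)^{3/2}-3\gamma\int_\Omega a(u_0)u_1\Big),\qquad r_\infty=u_*-\frac{Q^{2/3}}{2\gamma}\quad\text{if }Q\ge0 .$$

**Theorem 2 (asymptotics without smallness).**

(a) If $Q<0$, then $T^*\le \dfrac{3}{4|\Gamma||Q|}\displaystyle\int_\Omega a(u_0)^2$.

(b) Suppose $T^*=\infty$. If $d\ge7$, suppose also that $u$ is bounded. Then $u(t)\to r_\infty$ uniformly on $\overline\Omega$. If $Q>0$, then $(u,u_t)(t)\to(r_\infty,0)$ exponentially in $X$.

Write $\bar f$ for the mean of $f$ over $\Omega$, and $f^\circ=f-\bar f$. For $f\in L_p(\Omega)$ define a seminorm of order $-2$ by

$$[f]=\operatorname{osc}\phi=\max\phi-\min\phi,\qquad\text{where }\Delta\phi=f^\circ,\quad\partial_\nu\phi=0,\quad\bar\phi=0 .$$

**Theorem 3 (global solutions of large amplitude).** For all $M,\eta>0$ there is $\varepsilon=\varepsilon(\Omega,c,\beta,\gamma,M,\eta)>0$ with the following property. Suppose the data are admissible, $u_0\ge-M$,

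$$\max u_0+\beta^{-1}[a(u_0)u_1]\le u_*-\eta,\tag{1.2}$$

and, for some constant $r$,

$$\|u_0-r\|_{L_1(\Omega)}+\|u_0-r\|_{L_1(\Gamma)}+\|a(u_0)u_1\|_{H^1(\Omega)'}\le\varepsilon .\tag{1.3}$$

Then $T^*=\infty$, $Q>0$, and $(u,u_t)(t)\to(r_\infty,0)$ exponentially in $X$.

For $q>\max\{1,d/2\}$, elliptic regularity and Sobolev embedding give $[f]+\|f\|_{H^1(\Omega)'}\le C\|f\|_{L_q}$. This yields the following.

**Corollary.** Let $q>\max\{1,d/2\}$. Among admissible data with $-M\le u_0\le u_*-\eta$, the conclusion of Theorem 3 holds as soon as

$$\|u_0-r\|_{L_1(\Omega)}+\|u_0-r\|_{L_1(\Gamma)}+\|u_1\|_{L_q(\Omega)}$$

is sufficiently small.

No derivative of the data needs to be small or uniformly bounded, and $\|u_0-r\|_\infty$ need not be small. The data of [SW] are a special case.

**Theorem 4 (sharpness).** Let $d\ge2$, $r<u_*$ and $\mu>1$. There are $u_1^j\in C_c^\infty(\Omega)$ with

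$$\beta^{-1}[a(r)u_1^j]=\mu(u_*-r),\qquad \|u_1^j\|_{H^1(\Omega)'}+\|u_1^j\|_{L_{d/2}}\to0,$$

such that the lifespans for the data $(r,u_1^j)$ tend to zero.

So for $d\ge2$ the factor $\beta^{-1}$ in (1.2) cannot be decreased, and the Corollary fails for $q=d/2$.

Section 9 gives the corresponding results for Dirichlet conditions. For the Westervelt equation, these improve both the smallness condition and the continuation criterion of [BW].

I do not claim that $\varepsilon$ is uniform as $\beta\to0$. I also leave open whether global solutions with $Q=0$ exist, and whether boundedness is automatic for $d\ge7$.

**Method.** Both the equation and the boundary condition can be integrated exactly in time. The resulting potentials obey a maximum principle and De Giorgi-type inequalities. The transformation is in the spirit of Pego's for viscoelasticity [P], and the pair of energies below is analogous to the energy and entropy of Bresch and Desjardins [BD]. The variable $u+\beta u_t$ is also used in [BW]. The time-shift argument for local existence is borrowed from Hamilton [H].

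## 2. Normalisation and standard tools

Set $\rho(t,x)=\beta^{-2}a(u(\beta t,x))$ and $B(\rho)=\frac23\rho^{3/2}$. Then (1.1) becomes

$$(\rho\rho_t)_t=\Delta(\rho+\rho_t),\qquad\partial_\nu(\rho+\rho_t)+B(\rho)_t=0,\qquad\rho>0.\tag{2.1}$$

The data $(\rho_0,\rho_1)$ satisfy

$$\rho_0=2\gamma\beta^{-2}(u_*-u_0),\qquad\rho_0\rho_1=-2\gamma\beta^{-3}a(u_0)u_1.\tag{2.2}$$

From now on $T^*$ is the lifespan of $\rho$. For a bounded interval $J$ with left endpoint $t_0$, let

$$\mathbb W=W^1_p(J;L_p)\cap L_p(J;W^2_p),\qquad\mathbb F=W_p^{1/2-1/(2p)}(J;L_p(\Gamma))\cap L_p(J;W_p^{1-1/p}(\Gamma)).$$

We use the following known facts.

**(T1) Maximal regularity** [DHP, PS]. Let $b\in C(\overline J\times\overline\Omega)$ be positive. The map $v\mapsto(bv_t-\Delta v,\partial_\nu v,v(t_0))$ is an isomorphism from $\mathbb W$ onto the space of triples
$$(f,g,v_0)\in L_p(J\times\Omega)\times\mathbb F\times W_p^{2-2/p}(\Omega)$$
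with $g(t_0)=\partial_\nu v_0$ if $p>3$. By continuity of inversion, the inverse is uniformly bounded for $b$ in a compact set of positive functions.

**(T2) Embeddings.** Our assumption on $p$ implies $2p>\max\{2,d\}$ and $p>(d+2)/4$. Hence $W^2_p$ is an algebra and $W^2_p\subset W^1_{2p}\subset H^1\cap C(\overline\Omega)$. The embeddings

$$\mathbb W\subset L_{2p}(J\times\Omega)\cap L_p(J;W^1_p),\qquad\mathbb E\subset C(\overline J;W^1_{2p})$$

are compact. The map $\phi\mapsto(\phi,\phi_t)$ is bounded from $\mathbb E$ to $C(\overline J;X)$, and its value at $t_0$ has a bounded right inverse $\operatorname{ext}:X\to\mathbb E$.

**(T3) Traces.** For every $\epsilon>0$, with norms on the right taken over $J\times\Omega$,

$$\|h|_\Gamma\|_{\mathbb F}\le\epsilon\|h_t\|_p+C_\epsilon(\|h\|_p+\|\nabla h\|_p).$$

This follows by interpolation, since the trace of $W^1_p(J\times\Omega)$ has time regularity $1-1/p>1/2-1/(2p)$.

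**(T4) Gagliardo–Nirenberg.** On $\Omega$ we have $\|\nabla f\|_{2p}^2\le C\|f\|_\infty\|f\|_{W^2_p}$. On an interval $I$,

$$\|f'\|_{L_{2p}(I)}^2\le C_p\operatorname{osc}_If\,\big(\|f''\|_{L_p(I)}+|I|^{-2}\|f\|_{L_p(I)}\big).$$

**(T5) Neumann problem** [SS]. For $2\le s<\infty$, weak solutions satisfy

$$\|\nabla f\|_{L_s(\Omega)}\le C_s(\|\Delta f\|_{L_s(\Omega)}+\|\partial_\nu f\|_{L_s(\Gamma)}).$$

**(T6) De Giorgi–Nash estimate** ([LSU, Ch. III], and [MR] for the boundary condition). Let $q>\max\{2,d\}$, and let $n$ be a weak solution on $(0,T)$ of

$$n_t=\operatorname{div}(b\nabla n+F),\qquad(b\nabla n+F)\cdot\nu=g.$$

Suppose $b$ is measurable, $\Lambda^{-1}\le b\le\Lambda$, and $|n|,\ |g|,\ \|F(t)\|_q\le\Lambda$. Then for $\tau>0$ the function $n$ is Hölder continuous on $[\tau,T)\times\overline\Omega$, with exponent and norm depending only on $\Omega,q,\Lambda,\tau$.

## 3. Local well-posedness

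Let $J=(0,T)$, and let $\mathbb E_+$ be the open set of strictly positive elements of $\mathbb E$. Put ${}_0\mathbb E=\{\phi\in\mathbb E:\phi(0)=\phi_t(0)=0\}$. Let $\mathbb Y$ consist of the pairs $(f,g)\in L_p(J\times\Omega)\times\mathbb F$ with $g(0)=0$ if $p>3$.

By (T2), $\mathbb E$ is an algebra. If $F$ is smooth on $(0,\infty)$, the chain rule shows that $\rho\mapsto F(\rho)$ is locally bounded from $\mathbb E_+$ to $\mathbb E$. By Taylor's formula it is smooth. So

$$\mathcal N(\rho)=\big((\rho^2/2)_{tt}-\Delta(\rho+\rho_t),\ \partial_\nu(\rho+\rho_t)+B(\rho)_t\big)$$

is smooth from $\mathbb E_+$ to $L_p\times\mathbb F$.

**Lemma 3.1.** For $b\in\mathbb E_+$ and $k\in\mathbb E$, the operator

$$L_{b,k}\phi=\big((b\phi)_{tt}-\Delta(\phi+\phi_t),\ \partial_\nu(\phi+\phi_t)+(k\phi)_t\big)$$

is an isomorphism from ${}_0\mathbb E$ to $\mathbb Y$.

*Proof.* The substitution $\psi=\phi+\phi_t$ identifies ${}_0\mathbb E$ with $\{\psi\in\mathbb W:\psi(0)=0\}$. Write $L_{b,k}=L_0+K$, where

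$$L_0\psi=(b\psi_t-\Delta\psi,\partial_\nu\psi),\qquad K\psi=\big((2b_t-b)\phi_t+b_{tt}\phi,\ (k\phi)_t|_\Gamma\big).$$

By (T1), $L_0$ is invertible.

The operator $K$ is compact. Indeed, let $\phi$ tend weakly to zero along a sequence. By (T2), the first component tends to zero in $L_p$. The function $h=(k\phi)_t$ has $h_t$ bounded in $L_p$, while $h$ and

$$\nabla h=\phi_t\nabla k+k\nabla\phi_t+\phi\nabla k_t+k_t\nabla\phi$$

tend to zero in $L_p$. By (T3), $h|_\Gamma\to0$ in $\mathbb F$.

It therefore suffices to prove injectivity. The compact operator $S=L_0^{-1}K$ is causal: $S\psi$ on $(0,t)$ depends only on $\psi$ on $(0,t)$. Suppose $\psi=-S\psi\ne0$, and let $t_0$ be the left end of the time support of $\psi$.

For small $s>0$, let $\psi_s$ equal $\psi$ up to $t_0+s$, its even reflection on $[t_0+s,t_0+2s]$, and zero afterwards. Then $\psi_s/\|\psi_s\|_{\mathbb W}\rightharpoonup0$ as $s\to0$. Hence

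$$\|\psi_s\|_{\mathbb W}\le2\|\psi\|_{\mathbb W(0,t_0+s)}\le2\|S\psi_s\|_{\mathbb W}=o(\|\psi_s\|_{\mathbb W}),$$

a contradiction. ∎

**Existence.** Let $\rho^\sharp=\operatorname{ext}(\rho_0,\rho_1)$, and shorten $J$ so that $\rho^\sharp\in\mathbb E_+$. Admissibility gives $\mathcal N(\rho^\sharp+{}_0\mathbb E)\subset\mathbb Y$ wherever $\mathcal N$ is defined. Since $\mathcal N'(\rho)=L_{\rho,\sqrt\rho}$, the inverse function theorem shows that this image contains a neighbourhood of $\mathcal N(\rho^\sharp)$ in $\mathbb Y$.

Right time shifts, with extension by zero, are strongly continuous on $\mathbb Y$, because $1/2-1/(2p)\ne1/p$. So the image contains the shift of $\mathcal N(\rho^\sharp)$ by a small $\tau>0$. Its preimage solves (2.1) on $(0,\tau)$.

**Uniqueness.** The difference of two solutions $\rho,\tilde\rho$ lies in the kernel of $L_{b,k}$, with $b=(\rho+\tilde\rho)/2$ and $k=\int_0^1(s\rho+(1-s)\tilde\rho)^{1/2}ds$. The state of a solution is admissible at each time, so there is a unique maximal solution.

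**Dependence on the data.** Let $\rho\in\mathbb E_+$ be a solution with data $\xi$. For admissible $\xi'$ near $\xi$, the map

$$\phi\mapsto\phi-L_{\rho,\sqrt\rho}^{-1}\,\mathcal N\big(\rho+\operatorname{ext}(\xi'-\xi)+\phi\big)$$

is a uniform contraction of a small ball in ${}_0\mathbb E$, and it is Lipschitz in $\xi'$. This proves Theorem 1 except for its last assertion.

## 4. Potentials

Let $\rho$ be a maximal solution. Define

$$\sigma=\frac1{|\Gamma|}\Big(\int_\Omega\rho_0\rho_1+\int_\Gamma B(\rho_0)\Big)=\tfrac23\beta^{-3}Q .$$

Define $\kappa\ge0$ by $B(\kappa)=\max\{\sigma,0\}$, and put $\theta=\rho-\kappa$. If $Q\ge0$, the value $\rho=\kappa$ corresponds to $u=r_\infty$.

By the choice of $\sigma$, there is a unique $w_0\in W^2_p$ with

$$\Delta w_0=\rho_0\rho_1,\qquad\partial_\nu w_0=\sigma-B(\rho_0),\qquad\bar w_0=0 .$$

Put $V=\theta+\theta_t$, $w=w_0+\int_0^tV\,ds$ and $z=w-\theta$. Integrating (2.1) in time gives

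$$\rho\rho_t=\Delta w,\qquad\partial_\nu w=\sigma-B(\rho),\qquad z_t=\theta=w-z.\tag{4.1}$$

Equation (2.1) itself reads

$$\rho V_t-\Delta V=\rho_t(\rho-\rho_t),\qquad\partial_\nu V=-\sqrt\rho\,\rho_t.\tag{4.2}$$

Locally in time, $\rho,w,z$ belong to $W^1_p(J;W^2_p)$. They are thus absolutely continuous with values in $H^1\cap C(\overline\Omega)$, which justifies the tests and chain rules below.

Let

$$\zeta(t)=z(t)-e^{-t}z_0=\int_0^te^{s-t}w(s)\,ds,\qquad z_0=z(0).\tag{4.3}$$

With $n=\rho^2/2$, we have $\Delta w=n_t$. Integration by parts in time gives

$$\Delta\zeta=n(t)-e^{-t}n(0)-\int_0^te^{s-t}n(s)\,ds.$$

Consequently, if $\rho\le R$ up to time $t$, then

$$|\Delta\zeta(t)|\le R^2,\qquad|\partial_\nu\zeta(t)|\le|\sigma|+R^{3/2}.\tag{4.4}$$

By (T5), Morrey's inequality and interpolation of Lebesgue norms, it follows that

$$\|\nabla\zeta(t)\|_s\le C_s\quad(s<\infty),\qquad\|\zeta^\circ(t)\|_\infty\le C\|\nabla\zeta(t)\|_2^{\vartheta}.\tag{4.5}$$

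Here $\vartheta=\vartheta(d)>0$, and the constants depend on the solution only through upper bounds for $R$ and $|\sigma|$.

### Pointwise bounds

**Lemma 4.1.** Let $\phi\in W^1_p(J;W^2_p)$ and $m(t)=\max\phi(t)$. Then $m$ is absolutely continuous, and for a.e. $t$ we have $m'(t)=\phi_t(t,x)$ at every maximum point $x$.

Suppose further that, at a given time, $\Delta\phi\in C(\overline\Omega)$, $\partial_\nu\phi\in C(\Gamma)$, and $\partial_\nu\phi<0$ at all maximum points on $\Gamma$. Then $\Delta\phi\le0$ at some maximum point.

*Proof.* The function $\phi$ is absolutely continuous and a.e. differentiable with values in $C(\overline\Omega)$. The first claim follows because $s\mapsto m(s)-\phi(s,x)$ has a minimum at $s=t$.

If the second claim failed, then $y=(\phi-m+\epsilon)_+$ with small $\epsilon>0$ would satisfy

$$\|\nabla y\|_2^2=-\int_\Omega y\Delta\phi+\int_\Gamma y\,\partial_\nu\phi<0.\qquad∎$$

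By (4.1), $\Delta w$ and $\partial_\nu w$ are continuous for a.e. $t$.

**Lemma 4.2.** Suppose $\|\rho_0\|_\infty,\|w_0\|_\infty,\kappa\le M$.

(a) For $T<\infty$, we have $\rho\le C(M,T)$ on $[0,T]\cap[0,T^*)$.

(b) If $\sigma\ge0$ and $\operatorname{osc}w_0\le\min\rho_0-\eta$ with $\eta>0$, then $\rho\ge\eta/2$ on $[0,\tau]\cap[0,T^*)$ for some $\tau=\tau(\Omega,M,\eta)\in(0,1]$.

(c) If $T^*<\infty$, then $\min\rho(t)$ has a limit as $t\uparrow T^*$.

*Proof.* (a) Since $z_t>-\kappa$, we have $z\ge-A$ with $A=\|z_0\|_\infty+\kappa T$. Let $m=\max\{\max w,\max z\}$, so that $m\ge-A$.

At a.e. time with $m=\max z$, we have $m'=w-z\le0$, evaluated at a maximum point of $z$.

If $\max w>\max z$, then $\theta>0$ at all maximum points of $w$. So $\partial_\nu w<0$ at those on $\Gamma$. For a.e. such time, Lemma 4.1 gives a maximum point with $\rho_t\le0$, and there $m'=w_t\le\theta\le m+A$.

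Thus $m'\le m+A$ a.e. Gronwall's inequality and $\rho\le\kappa+m+A$ prove (a).

(b) By (a), $\theta$ and $\partial_\nu w$ are bounded in terms of $M$ for $t\le1$. Choose $\psi\in C^2(\overline\Omega)$, a function of the distance to $\Gamma$, such that $0\le\psi\le\eta/8$ and $\partial_\nu\psi$ exceeds this bound for $|\partial_\nu w|$.

Apply Lemma 4.1 to $-w-\psi$. At some maximum point $\Delta w\ge-\Delta\psi$. As long as $\rho\ge\eta/2$, we have there

$$-w_t=-\Delta w/\rho-\theta\le C(\Omega,M,\eta).$$

Hence $w\ge\min w_0-\eta/8-Ct$, and

$$\rho=\rho_0+w-w_0-\int_0^t\theta\,ds\ge\tfrac78\eta-C't .$$

A continuity argument gives (b).

(c) By (a), $\rho$ is bounded. Choose $t_0$ with $V(t_0)\in W^2_p$, and choose $k\ge\max\{\|V(t_0)\|_\infty,2\sup\rho\}$. Put $y=(V-k)_+$.

Where $V>k$, we have $\rho_t\ge y+\rho>0$. In particular $\partial_\nu V\le0$ on that part of $\Gamma$. Testing $\Delta V$ with $\min\{y/\epsilon,1\}$ and letting $\epsilon\to0$ gives $\int_{\{V>k\}}\Delta V\le0$. By (4.2),

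$$\frac d{dt}\int_\Omega\rho y=\int_{\{V>k\}}\big(\Delta V+\rho_t(\rho-\rho_t+y)\big)\le0 .$$

So $V\le k$ and $\rho_t\le k+\kappa$ for $t\ge t_0$. Therefore $\min\rho(t)-(k+\kappa)t$ is nonincreasing on $[t_0,T^*)$. ∎

### Energies

Assume $\sigma\ge0$, so that $\sigma=B(\kappa)$. Put

$$g=B(\rho)-B(\kappa),\qquad\Phi=\tfrac16\theta^2(\kappa+2\rho),\qquad\Psi=\int_\kappa^\rho(B(s)-B(\kappa))\,ds .$$

Then $\Phi_t=\rho\rho_t\theta$, and the following elementary inequalities hold:

$$\Phi\ge\tfrac16|\theta|^3,\qquad\tfrac4{15}|\theta|^{5/2}\le\Psi\le g\theta,\qquad\tfrac23\sqrt\kappa\,\theta^2\le g\theta,\qquad g^2\le\sqrt{\kappa+\rho}\;g\theta.\tag{4.6}$$

Define

$$E_1=\tfrac12\|\nabla w\|_2^2+\int_\Omega\Phi+\int_\Gamma\Psi,\qquad E_2=\tfrac12\|\nabla z\|_2^2+\int_\Omega\Phi .$$

Here $E_2$ is the usual energy of the velocity-potential formulation. Testing (4.1) with $w_t=\theta+\theta_t$, and then with $z_t=\theta$, gives

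$$E_1'=-\int_\Omega\rho\rho_t^2-\int_\Gamma g\theta,\qquad E_2'=-\|\nabla\theta\|_2^2-\int_\Gamma g\theta.\tag{4.7}$$

Together with (4.3), this gives, for all $t<T^*$,

$$\|\nabla w(t)\|_2^2+\|\nabla\zeta(t)\|_2^2+\|\theta(t)\|_3^3\le10E_1(0).\tag{4.8}$$

**Lemma 4.3.** Suppose $\sigma\ge0$ and $T^*=\infty$. If $d\le6$ or $\rho$ is bounded, then $E_1+E_2$ decays exponentially.

*Proof.* Uniformly in $t$,

$$\int_\Omega(\kappa+\rho)\varphi^2+\int_\Gamma\sqrt{\kappa+\rho}\,\varphi^2\le C\|\varphi\|_{H^1}^2.\tag{4.9}$$

This is clear for bounded $\rho$. For $d\le6$ it follows from Hölder's inequality: $E_1$ bounds $\rho$ in $L_3(\Omega)$ and $L_{5/2}(\Gamma)$, and $H^1$ maps boundedly into both spaces.

Let $D=-(E_1+E_2)'$. Test (4.1) with $w^\circ$ and use (4.6) and (4.9). This gives $\|\nabla w\|_2^2\le CD^{1/2}\|\nabla w\|_2$. Since $z=w-\theta$, we obtain

$$\|\nabla w\|_2^2+\|\nabla z\|_2^2+\int_\Gamma\Psi\le CD.$$

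Let $\theta_\Gamma$ be the mean of $\theta$ over $\Gamma$. It is bounded in time, and $\sqrt\kappa\,\theta_\Gamma^2+|\theta_\Gamma|^{5/2}\le CD$ by (4.6). Apply (4.9) and Poincaré's inequality to $\theta-\theta_\Gamma$. Then

$$\int_\Omega\Phi\le C\|\nabla\theta\|_2^2+C\theta_\Gamma^2\big(\kappa+|\theta_\Gamma|+\|\nabla\theta\|_2\big)\le CD .$$

Thus $E_1+E_2\le CD$. ∎

## 5. Continuation: end of the proof of Theorem 1

**Lemma 5.1.** If $\rho$ is bounded above and away from zero on $[0,T^*)$, then it is uniformly Hölder continuous on $[\tau,T^*)\times\overline\Omega$ for each $\tau>0$.

*Proof.* By (4.1), the function $n=\rho^2/2$ solves

$$n_t=\operatorname{div}(\rho^{-1}\nabla n+\nabla z)$$

with bounded boundary flux. By (4.5), $\nabla z=e^{-t}\nabla z_0+\nabla\zeta$ is bounded in $L_{2p}(\Omega)$. Apply (T6) with $q=2p$. ∎

**Lemma 5.2.** Let $\overline J\subset[0,T^*)$ be compact. Suppose $\kappa\le\Lambda$, and that $\rho\ge\Lambda^{-1}$ and $\|\rho\|_{C^\alpha}\le\Lambda$ on $J\times\Omega$. Then for each $\epsilon>0$,

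$$\|\rho_t(\rho-\rho_t)\|_p+\|\sqrt\rho\,\rho_t\|_{\mathbb F}+\|V\|_p\le\epsilon\|\theta\|_{\mathbb E(J)}+C\|\theta\|_\infty .$$

The Lebesgue norms are over $J\times\Omega$, and $C$ depends only on $\epsilon,\Lambda,\alpha,|J|,p,\Omega$.

*Proof.* Call a quantity *negligible* if it satisfies such a bound for every $\epsilon$. By (T2) and Ehrling's lemma, $\|\theta_t\|_p$ and $\|\nabla\theta_t\|_p$ are negligible.

Divide $J$ into intervals of equal length $\ell$, and apply (T4) to $\theta(\cdot,x)$ on each. Taking $p$th powers, summing, and integrating in $x$ gives

$$\|\theta_t\|_{2p}^2\le C\Lambda\ell^\alpha\big(\|\theta_{tt}\|_p+\ell^{-2}\|\theta\|_p\big).$$

Since $\ell$ can be arbitrarily small, $\|\theta_t\|_{2p}^2$ is negligible. This handles the first and third terms.

By (T4), $\|\nabla\theta\|_{2p}^2\le C\|\theta\|_{\mathbb E}$. The inequality

$$\|\theta_t\nabla\theta\|_p\le\epsilon\|\nabla\theta\|_{2p}^2+\epsilon^{-1}\|\theta_t\|_{2p}^2$$

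then shows that $\|\theta_t\nabla\theta\|_p$ is negligible. For $h=\sqrt\rho\,\theta_t$, it follows that $\|h\|_p+\|\nabla h\|_p$ is negligible and $\|h_t\|_p\le C\|\theta\|_{\mathbb E}$. Now (T3) handles the second term. ∎

Let $t_0=\inf J$. Solving $\theta_t+\theta=V$ gives

$$\|\theta\|_{\mathbb E(J)}\le C\big(\|\theta(t_0)\|_{W^2_p}+\|V\|_{\mathbb W(J)}\big).\tag{5.1}$$

Under the hypotheses of Lemma 5.2, the coefficient $\rho$ lies in a fixed compact set of positive continuous functions. Apply (T1) to (4.2), use Lemma 5.2 and (5.1), and absorb the $\epsilon$-term. We obtain

$$\|\theta\|_{\mathbb E(J)}\le C\big(\|(\theta,\theta_t)(t_0)\|_X+\|\theta\|_\infty\big),\qquad C=C(\Lambda,\alpha,|J|,p,\Omega).\tag{5.2}$$

Now suppose $T^*<\infty$. By Lemma 4.2, $\rho$ is bounded and $\min\rho(t)$ has a limit. Suppose this limit is positive.

By Lemma 5.1, (5.2) holds with one constant on all intervals $(s-T^*/2,s)$ with $3T^*/4<s<T^*$. Their left endpoints lie in $[T^*/4,T^*/2]$, where the $X$-norm is bounded. Hence $\rho\in\mathbb E(0,T^*)$, and its state at $T^*$ is admissible. Section 3 then extends the solution, a contradiction.

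So the limit is zero, and Theorem 1 is proved. ∎

## 6. A De Giorgi lemma

The next lemma needs no positive lower bound on $\rho$, and it is uniform under dilation of the domain.

**Lemma 6.1.** Given $\Lambda\ge1$ and $\delta,\tau\in(0,1]$, there is $\epsilon_0=\epsilon_0(\Omega,\Lambda,\delta,\tau)>0$ such that the following hold on $G=\lambda\Omega$ for every $\lambda\ge1$.

(a) Let $J=[t_1-\tau,t_1]$, let $\rho,h\in W^1_p(J;W^2_p(G))$, and put $v=\rho-h$. Suppose

$$\rho\rho_t=\Delta v,\qquad0<\rho\le\Lambda,\qquad2\delta\le h\le\Lambda,\qquad|h_t|\le\Lambda,\qquad|\partial_\nu v|\le\Lambda .$$

For either sign, $\int_J\int_G(\pm v)_+^3\le\epsilon_0$ implies $\pm v(t_1)\le\delta$.

(b) If $v\in W^2_p(G)$ satisfies $|\Delta v|\le\Lambda$, $|\partial_\nu v|\le\Lambda$ and $\int_G|v|^3\le\epsilon_0$, then $|v|\le\delta$.

*Proof.* By scaling, the inequalities

$$\int_{\partial G}|y|\le C\int_G(|\nabla y|+|y|),\qquad\int_G|y|^{2+4/d}\le C\|y\|_{H^1}^2\|y\|_2^{4/d}\tag{6.1}$$

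hold uniformly in $\lambda\ge1$.

(a) For $k\in[\delta/2,\delta]$, let $y=(\pm v-k)_+$. Where $y>0$, we have $\rho=h\pm k\pm y$. Define

$$H=\int_G\Big(\frac{h\pm k}2\,y^2\pm\frac{y^3}3\Big)=\int_G\frac{h\pm k+2\rho}6\,y^2 .$$

Then $\frac\delta6\|y\|_2^2\le H\le\Lambda\|y\|_2^2$. Differentiating the first expression and using the equation gives

$$H'+\|\nabla y\|_2^2=\pm\int_{\partial G}y\,\partial_\nu v+\int_Gh_t\Big(\frac{y^2}2\mp\rho y\Big).$$

By (6.1) and Young's inequality,

$$H'+\tfrac12\|\nabla y\|_2^2\le C\int_G\big(y^2+\mathbf 1_{\{y>0\}}\big).\tag{6.2}$$

Take $k_j=\delta(1-2^{-j-1})$, with corresponding truncations $y_j$. Put

$$s_j=t_1-\tfrac\tau2(1+2^{-j}),\qquad U_j=\int_{s_j}^{t_1}\|y_j\|_2^2\,dt.$$

Then $U_0\le2\epsilon_0/\delta$ and $\mathbf 1_{\{y_{j+1}>0\}}\le C4^jy_j^2$. Multiply (6.2) by a time cutoff rising linearly from $0$ at $s_j$ to $1$ at $s_{j+1}$, and integrate. This gives

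$$\sup_{[s_{j+1},t_1]}\|y_{j+1}\|_2^2+\int_{s_{j+1}}^{t_1}\|y_{j+1}\|_{H^1}^2\,dt\le C4^jU_j .$$

Hölder's inequality and (6.1) now yield

$$U_{j+1}\le C(4^jU_j)^{1+2/(d+2)}.$$

If $\epsilon_0$ is small, then $U_j\to0$. By continuity, $\pm v\le\delta$ on $[t_1-\tau/2,t_1]$.

(b) Regard $v$ as independent of time. Testing $\Delta v$ with $y$ gives (6.2) with the constant function $H=\|y\|_2^2$. The same iteration applies to both signs. ∎

We always apply (a) with

$$h=K-z^\circ,\qquad K\text{ a constant}.\tag{6.3}$$

Then $v=\rho-h$ differs from $w$ by a function of time. So $\Delta v=\rho\rho_t$, $\partial_\nu v=\sigma-B(\rho)$ and $h_t=-\rho^\circ$.

## 7. Proof of Theorem 2

By (4.1),

$$\frac d{dt}\int_\Omega\frac{\rho^2}2=\int_\Gamma(\sigma-B(\rho))\le|\Gamma|\sigma .$$

If $\sigma<0$, the lifespan is therefore at most $\int_\Omega\rho_0^2/(2|\Gamma||\sigma|)$. Undoing the normalisation gives (a).

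For (b), we thus have $\sigma\ge0$. By Lemma 4.3 and (4.3), the norms $\|\theta(t)\|_3$ and $\|\nabla\zeta(t)\|_2$ decay exponentially.

**Step 1: $\rho$ is bounded if $d\le6$.** Otherwise there is a sequence of times $t_1\to\infty$ along which

$$R:=\max\rho(t_1)=\max_{[0,t_1]\times\overline\Omega}\rho\to\infty .$$

Rescale each function by $\hat f(t,x)=R^{-1}f(t,x/\sqrt R)$, defined on $G=\sqrt R\,\Omega$. This preserves the equation $\rho\rho_t=\Delta v$. It multiplies Laplacians by $R^{-2}$ and normal derivatives by $R^{-3/2}$. Since $d\le6$,

$$\int_G|\hat f|^3=R^{d/2-3}\int_\Omega|f|^3\le\int_\Omega|f|^3 .$$

By Sobolev's inequality, $\|\zeta^\circ(t)\|_3\to0$. So (4.4) and Lemma 6.1(b) give $|\zeta^\circ|\le R/8$ on $[t_1-1,t_1]$ for large $t_1$. Hence $|z^\circ|\le R/4$ there.

Take $K=R/2$ in (6.3). Then $1/4\le\hat h\le3/4$ and $|\hat h_t|\le1$. Once $R\ge4\kappa$, we also have $|\partial_\nu\hat v|\le1$ and $v_+\le|\theta|$. Lemma 6.1(a), with $\delta=1/8$, gives $\rho(t_1)\le7R/8$ for large $t_1$. This is a contradiction.

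**Step 2: uniform convergence.** Now $\rho$ is bounded and $d$ is arbitrary. By (4.5), $z^\circ\to0$ uniformly. Fix a small $\delta>0$, and consider times so large that $|z^\circ|\le\delta$.

With $K=\kappa+3\delta$, we have $h\ge2\delta$ and $v_+\le|\theta|$. Lemma 6.1(a) gives $\rho\le\kappa+5\delta$ for large $t$.

If $\kappa>0$, take $\delta<\kappa/4$ and $K=\kappa-\delta$. Then $h\ge2\delta$ and $(-v)_+\le|\theta|$, so $\rho\ge\kappa-3\delta$ for large $t$. If $\kappa=0$, positivity of $\rho$ gives the lower bound. Thus $\rho\to\kappa$ uniformly.

**Step 3: convergence in $X$ if $\kappa>0$.** By Step 2, Lemma 5.1 applies. Interpolation between $L_3$ and $C^\alpha$ gives $\|\theta(t)\|_\infty\le Ce^{-\omega t}$ for some $\omega>0$. For $j\ge1$, put

$$A_j=\|\theta(j)\|_{W^2_p},\qquad N_j=\|V\|_{\mathbb W(j,j+1)}.$$

From $\theta_t+\theta=V$ we get $A_{j+1}\le e^{-1}A_j+N_j$.

Let $\chi$ be a fixed smooth function with $\chi(0)=0$ and $\chi=1$ on $[1,2]$. Apply (T1) on $(j,j+2)$ to $\chi(t-j)V$. By (4.2), Lemma 5.2 and (5.1), for each $\epsilon>0$,

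$$N_{j+1}\le\epsilon(A_j+N_j+N_{j+1})+C_\epsilon e^{-\omega j},$$

with $C_\epsilon$ independent of $j$. For small $\epsilon$, these two inequalities give

$$A_{j+1}+4N_{j+1}\le\tfrac12(A_j+4N_j)+Ce^{-\omega j}.$$

So $A_j$ and $N_j$ decay exponentially. By (5.1) and (T2), so does $\|(\theta,\theta_t)(t)\|_X$. ∎

## 8. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Use (2.2) and rename the constants. We may assume $\eta\le1$ and

$$\rho_0\le M,\qquad[\rho_0\rho_1]\le\min\rho_0-2\eta,$$
$$\|\rho_0-r\|_{L_1(\Omega)}+\|\rho_0-r\|_{L_1(\Gamma)}+\|\rho_0\rho_1\|_{H^1(\Omega)'}\le\varepsilon .$$

Write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly over these data and over the times considered.

**The initial state.** Since $2\eta\le\rho_0\le M$, the constant $r$ is within $o(1)$ of $[2\eta,M]$. Also $\rho_0-r=o(1)$ in $L_s(\Omega)$ and $L_s(\Gamma)$ for every $s<\infty$, and $\int_\Omega\rho_0\rho_1=o(1)$. Thus $\sigma=B(r)+o(1)>0$ and $\kappa=r+o(1)$.

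Let $\phi$ be the potential that defines $[\rho_0\rho_1]$. Then $\|\nabla\phi\|_2=o(1)$. The function $w_0-\phi$ has Laplacian $\overline{\rho_0\rho_1}$ and normal derivative $B(\kappa)-B(\rho_0)$. By (T5), it is $o(1)$ in $W^1_{d+1}\subset C(\overline\Omega)$. So, for small $\varepsilon$,

$$\|w_0\|_\infty\le\operatorname{osc}w_0\le\min\rho_0-\eta,\qquad\eta\le\kappa\le2M,\qquad E_1(0)=o(1).$$

**Short times.** By Lemma 4.2 and Theorem 1, there are $\tau\in(0,1]$ and $R>3M+1$, depending only on $\Omega,M,\eta$, such that $T^*>\tau$ and $\eta/2\le\rho<R$ on $[0,\tau]$.

**All times.** Suppose there is a first time $t_1\in(\tau,T^*)$ at which $\min\rho=\eta/4$ or $\max\rho=R$. On $[0,t_1]$, (4.5) and (4.8) give $\|\zeta^\circ\|_\infty=o(1)$.

Take $K=\kappa$ in (6.3). Then

$$h=(1-e^{-t})\kappa+e^{-t}\big(\rho_0-w_0-\bar\theta(0)\big)-\zeta^\circ,\qquad v=w^\circ+\bar\theta .$$

Both $\kappa$ and $\rho_0-w_0$ take values in $[\eta,2M]$. Hence $3\eta/4\le h\le3M$ for small $\varepsilon$.

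The function $v=\rho-h$ is uniformly bounded. By (4.8) it is $o(1)$ in $L_2(\Omega)$, and hence also in $L_3(\Omega)$. Apply Lemma 6.1(a) on $[t_1-\tau,t_1]$, with both signs and $\delta=\eta/4$. This gives

$$\eta/2\le\rho(t_1)\le3M+\eta/4<R,$$

a contradiction.

So $\eta/4<\rho<R$ throughout the lifespan. Theorem 1 gives $T^*=\infty$, and Theorem 2(b) gives the convergence. ∎

### Proof of Theorem 4

Assume $0\in\Omega$. Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For large $j$, set

$$\phi_j(x)=\chi\big(j^{-1}\log(1/|x|)\big),\qquad\phi_j(0)=1.$$

Then $\phi_j\in C_c^\infty(\Omega)$. Its derivatives are supported in $e^{-2j}\le|x|\le e^{-j}$, where

$$|\nabla\phi_j|\le\frac C{j|x|},\qquad|\Delta\phi_j|\le\frac C{|x|^2}\Big(\frac1{j^2}+\frac{d-2}j\Big).$$

Hence $\|\nabla\phi_j\|_2\to0$ and $\|\Delta\phi_j\|_{d/2}\to0$ for every $d\ge2$.

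Take $\rho_0=\beta^{-2}a(r)$ and $\rho_1=\mu\Delta\phi_j$. These data are admissible, and

$$\kappa=\rho_0,\qquad w_0=z_0=\mu\kappa\phi_j^\circ,\qquad[\rho_0\rho_1]=\mu\kappa,\qquad E_1(0)\to0.$$

By (2.2), the corresponding $u_1^j$ have the stated norms.

Fix any $\tau>0$ small enough that $\mu(1-e^{-\tau})>\tau$. Suppose the lifespan exceeds $\tau$ for infinitely many $j$. By Lemma 4.2(a), these solutions are uniformly bounded on $[0,\tau]$. By (4.5) and (4.8),

$$\|\zeta^\circ(\tau)\|_\infty\to0,\qquad\bar\zeta(\tau)=\bar z(\tau)=\int_0^\tau\bar\theta\,dt\to0.$$

Since $\rho>0$ and $z_0(0)\to\mu\kappa$, we obtain

$$-\kappa\tau<\int_0^\tau\theta(t,0)\,dt=\zeta(\tau,0)-(1-e^{-\tau})z_0(0)\longrightarrow-\mu\kappa(1-e^{-\tau}).$$

This contradicts the choice of $\tau$. Since $\tau$ can be arbitrarily small, the lifespans tend to zero. ∎

## 9. Dirichlet conditions

Replace the boundary condition in (1.1) by $u|_\Gamma=0$, and replace $p\ne3$ by $p\ne3/2$. Admissibility now means $\max u_0<u_*$, $u_0|_\Gamma=0$, and $u_1|_\Gamma=0$ if $p>3/2$. Define $[f]=\operatorname{osc}\phi$, where $\Delta\phi=f$ and $\phi|_\Gamma=0$.

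**Theorem 5.** In this setting, Theorems 1, 2(b), 3, 4 and the Corollary hold with $r=r_\infty=0$ and $Q:=c^{-3}$.

*Proof.* Set $\kappa=(\beta c)^{-2}$, and let $w_0$ solve $\Delta w_0=\rho_0\rho_1$ with $w_0|_\Gamma=0$. Then $\theta,V,w,z,\zeta$ vanish on $\Gamma$, and their interior equations are unchanged.

Use the Dirichlet versions of (T1), (T5) and (T6). For these five functions, read $f^\circ$ as $f$ and replace all means by zero, using Poincaré's inequality in $H^1_0$. The boundary condition enters the proofs only at the following places.

1. In Sections 3 and 5 and in Step 3 of Section 7, work with $\theta$ in the subspace with zero boundary values. The $\mathbb F$-component is absent.

2. In the energies and in Lemma 4.3, all boundary integrals vanish.

3. In Lemma 4.2(a), $\max w>\max z\ge0$ forces the maximum points of $w$ to be interior. In (b), take $\psi=0$; the maximum points of $-w$ are interior whenever $\max(-w)>0$, and this gives $\max(-w)\le\max(-w_0)+Ct$. In (c), $y$ vanishes on $\Gamma$.

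4. In Lemma 6.1, replace the bound on $\partial_\nu v$ by the condition $\pm v\le0$ on $\partial G$, for the sign considered. Then $y$ vanishes on $\partial G$, and (6.2) holds as before. Part (b) is applied only to $\zeta$, which vanishes on $\Gamma$. In part (a), $v=\kappa-K$ on $\Gamma$; every application uses $K\ge\kappa$ for the upper sign and $K\le\kappa$ for the lower sign.

5. In the proof of Theorem 3, $w_0$ is exactly the potential defining $[\rho_0\rho_1]$. The bound $\|w_0\|_\infty\le\operatorname{osc}w_0$ holds because $w_0|_\Gamma=0$. In the proof of Theorem 4, $w_0=z_0=\mu\kappa\phi_j$.

All other steps are identical. ∎

## References

[BD] D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, *Comm. Math. Phys.* 238 (2003).

[BW] T. Boudjeriou, M. Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

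[DHP] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007).

[H] R. S. Hamilton, Three-manifolds with positive Ricci curvature, *J. Differential Geom.* 17 (1982).

[KL] B. Kaltenbacher, I. Lasiecka, Global existence and exponential decay rates for the Westervelt equation, *Discrete Contin. Dyn. Syst. Ser. S* 2 (2009).

[KS1] B. Kaltenbacher, I. Shevchenko, Absorbing boundary conditions for the Westervelt equation, arXiv:1408.5031.

[KS2] B. Kaltenbacher, I. Shevchenko, Well-posedness of the Westervelt equation with higher order absorbing boundary conditions, *J. Math. Anal. Appl.* (2019).

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[MR] H. Meinlschmidt, J. Rehberg, Hölder-estimates for non-autonomous parabolic problems with rough data, *Evol. Equ. Control Theory* 5 (2016).

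[MW1] S. Meyer, M. Wilke, Optimal regularity and long-time behavior of solutions for the Westervelt equation, *Appl. Math. Optim.* 64 (2011).

[MW2] S. Meyer, M. Wilke, Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces, *Evol. Equ. Control Theory* 2 (2013).

[P] R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, *Arch. Rational Mech. Anal.* 97 (1987).

[PS] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[SS] C. G. Simader, H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in *Mathematical Problems Relating to the Navier–Stokes Equation*, World Scientific, 1992.

[SW] G. Simonett, M. Wilke, Well-posedness and long-time behavior for the Westervelt equation with absorbing boundary conditions of order zero, *J. Evol. Equ.* 17 (2017); arXiv:1603.02097.

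[W] M. Wilke, $L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation, *Appl. Math. Optim.* 88 (2023); arXiv:2204.09630.

[WZ] Y. Wang, L. Zhang, An energy-based discontinuous Galerkin method for the Westervelt equation with absorbing boundary conditions, arXiv:2610.38058.
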